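\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Thresholds of classical and quantum convolutional codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an arbitrarily small error, how much information a binary time-invariant convolutional code loses under memoryless additive noise. The formula involves the code only through the ranks of its intersections with codes spanned by words of bounded weight. It holds at every rate, and the weight bound depends neither on the memory of the code nor on the noise. This identifies the decoding threshold of every sequence of convolutional codes of fixed length. For example, codes of rate $1/n$ achieve capacity if and only if their dual distance tends to infinity. In the quantum setting, we obtain explicit time-invariant convolutional stabiliser codes of every rational rate which attain the hashing bound on all Pauli channels simultaneously. We also show that exceeding this bound requires structure of bounded weight.
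\end{abstract}

\maketitle

\section{Introduction}

Convolutional codes are linear codes invariant under translation in time. A code of length $n$ and rank $k$ is given by a $k$-dimensional subspace of $\F(D)^n$. It transmits $k$ bits of information in every $n$ bits, and the degrees of the polynomials spanning it measure its memory. The numbers $n$ and $k$ are usually small and fixed, and one improves the code by increasing the memory. Quantum convolutional codes \cite{OT,FGG} are defined in the same way, with a translation invariant group of Pauli operators in place of the parity checks.

We want to know how much noise a given code can withstand. Elias \cite{Elias} and Viterbi \cite{Viterbi} showed that random time-varying convolutional codes achieve the Shannon capacity, and Shulman and Feder \cite{SF} treated random time-invariant codes. These are averages over ensembles, and they do not say which codes are the good ones. For block codes, there are criteria applying to individual codes. Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu, and Urbanke \cite{KKMPSU} proved that double transitivity suffices on erasure channels, and Reeves and Pfister \cite{RP} and Abbe and Sandon \cite{AS} handled Reed--Muller codes on all binary memoryless symmetric channels. These arguments use far more symmetry than a single translation provides.

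Some obstructions are easy to see. A codeword of bounded weight causes errors at a positive rate, and, as Gallager \cite{Gallager} observed, parity checks of bounded weight keep a code away from capacity. Both are instances of the following. Call a code $W$ sparse if it is spanned by words of bounded weight. If the rank of $C \cap W$ exceeds the amount of information that $W$ can carry through the channel, then $C$ loses the difference. Our main result, Theorem \ref{thm:main}, says that nothing else goes wrong: the information lost by $C$ is, up to $\eps$, the supremum of these differences. The weight bound depends only on $n$ and $\eps$.

In Theorem \ref{thm:threshold}, we deduce a necessary and sufficient condition for a sequence of codes of any rate to correct a given level of noise. At rate $1/n$, achieving capacity turns out to be equivalent to the growth of the dual distance; see Theorem \ref{thm:rate}. At intermediate rates, even the growth of both the distance and the dual distance is not enough; see Example \ref{ex:sum}.

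The main theorem allows the noise to be correlated within a time step, and so it covers Pauli channels. The benchmark there is the hashing bound of Bennett, DiVincenzo, Smolin, and Wootters \cite{BDSW}, which random block stabiliser codes attain. We know of no earlier proof that time-invariant quantum convolutional codes attain it. Theorems \ref{thm:quantum} and \ref{thm:explicit} give such codes in closed form at every rational rate, and the same codes work for all Pauli channels. DiVincenzo, Shor, and Smolin \cite{DSS} found that degenerate codes can exceed the hashing bound. Corollary \ref{cor:excess} shows that, for a convolutional code, this forces an excess intersection with a sparse code.

The syndrome of a convolutional code resembles a self-similar random variable over a field of Laurent series, and Theorem \ref{thm:main} is an analogue of the principle that dimension drops only because of exact overlaps. For self-similar measures on the line, this principle was proved by OpenAI \cite{OpenAI} and by Kittle and Kogler \cite{KK}, following Hochman \cite{Hochman}. From these recent proofs we take the idea of moving disjoint blocks of digits so that their unresolved entropy accumulates at a single scale. Combining independent observations of one bit is also central in \cite{RP,AS}. Two further ingredients are needed here. Intervals are replaced by almost invariant sets of bounded cardinality, which makes the weight bound independent of the memory. To handle several parity checks at each time, we order the checks by minimising a submodular function, as in the theory of principal partitions \cite{Fujishige}.

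Our results concern entropy rates and symbol error rates under optimal decoding. We make no claim about block error probability or efficient decoding, and our weight bound is of tower type in $1/\eps$.

Section \ref{sec:codes} states the main theorem. Its consequences for classical and quantum codes are presented in Sections \ref{sec:thresholds} and \ref{sec:quantum}. Sections \ref{sec:proofmain}--\ref{sec:proofexplicit} contain the longer proofs.

\section{Convolutional codes} \label{sec:codes}

Let $R = \F[D,D^{-1}]$ and $K = \F(D)$, and write $\bar f(D) = f(D^{-1})$. A \emph{word} $x = \sum_t x_tD^t \in R^n$ is a finitely supported sequence of vectors $x_t \in \F^n$, and its \emph{weight} $\wt(x)$ is the number of its non-zero bits. The \emph{rank} $\rk(M)$ of a submodule $M \subset R^n$ is the dimension of its $K$-span. The symbol $\dim$ always refers to dimension over $\F$. For a finite set $F \subset \Z$, let $M_F$ be the space of words of $M$ supported in $F$.

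A \emph{convolutional code}, or simply a \emph{code}, of length $n$ is the intersection of $R^n$ with a $K$-subspace of $K^n$. Its \emph{free distance} is the least weight of a non-zero word in it. A code is \emph{$N$-sparse} if it is spanned over $K$ by words of weight at most $N$. The family $\SSS_N$ of $N$-sparse codes contains $0$ and $R^n$. The degrees of the spanning words are not restricted.

Write $g \cdot x = \sum_{t,i} g_{t,i}x_{t,i} \in \F$ and, for a submodule $M$, set
\[
  M^\perp = \{x \in R^n : g \cdot x = 0 \text{ for all } g \in M\}.
\]
The numbers $(D^tg) \cdot x$ are the coefficients of $\sum_i \bar g_ix_i \in R$. Hence $M^\perp$ is a code of rank $n - \rk(M)$, and $C^{\perp\perp} = C$ for every code $C$. The \emph{dual distance} of $C$ is the free distance of $C^\perp$.

A \emph{noise} is a sequence $(E_t,\Theta_t)_{t \in \Z}$ of independent and identically distributed pairs, where $E_t \in \F^n$ is the error and $\Theta_t$ is side information known to the receiver. Entropies are measured in bits, and entropies of functions of $E = (E_t)$ are always conditioned on $\Theta = (\Theta_t)$ without indicating this. Put $h = H(E_0)$. Let $E^F$ be the sequence which agrees with $E$ on $F$ and vanishes elsewhere. For finite $F$, define
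\[
  \Delta_F(C) = H(E^F \mid E^F + C_F),
\]
where we condition on the coset of $E^F$. This is the conditional entropy of a uniformly chosen $X \in C_F$ given the received data $(X + E^F,\Theta)$. The \emph{equivocation} and the \emph{information rate} of $C$ are
\[
  \Delta(C) = \lim_{T \to \infty} \tfrac1T \Delta_{[1,T]}(C) \quad\text{and}\quad I(C) = \rk(C) - \Delta(C).
\]
We check in Lemma \ref{lem:basic} that the limit exists and that
\begin{equation} \label{eq:monotone}
  \Delta(C) \le \Delta(C') \le \Delta(C) + \rk(C') - \rk(C) \quad \text{whenever } C \subset C'.
\end{equation}
Note that $\Delta(0) = 0$ and $\Delta(R^n) = h$.

The following theorem is proved in Section \ref{sec:proofmain}.

\begin{theorem} \label{thm:main}
For every $n \ge 1$ and $\eps > 0$ there exists $N = N(n,\eps)$ such that
\[
  0 \le \Delta(C) - \sup_{W \in \SSS_N} \bigl( \rk(C \cap W) - I(W) \bigr) \le \eps
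\]
for every code $C$ of length $n$ and every noise. The first inequality holds for all $N$.
\end{theorem}

We say that a code $C$ of length $n$ is \emph{$N$-generic} if
\[
  \rk(C \cap W) = \max\{0, \rk(C) + \rk(W) - n\}
\]
for all $W \in \SSS_N$. A sequence of codes of fixed length and rank is \emph{generic} if, for each $N$, all but finitely many of its members are $N$-generic.

\begin{corollary} \label{cor:generic}
If $C$ has length $n$ and rank $k$, then $\Delta(C) \ge \max\{0, h-n+k\}$. If $C$ is $N(n,\eps)$-generic, then $\Delta(C) \le \max\{0,h-n+k\} + \eps$ for every noise.
\end{corollary}

\begin{proof}
The first claim is \eqref{eq:monotone} with $C' = R^n$. For the second, let $W \in \SSS_{N(n,\eps)}$ have rank $w$. By \eqref{eq:monotone}, $\Delta(W) \le \min\{w,h\}$. Therefore
\[
  \rk(C \cap W) - I(W) = \Delta(W) - \min\{w,n-k\} \le \max\{0,h-n+k\},
\]
and Theorem \ref{thm:main} applies.
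\end{proof}

\begin{proposition} \label{prop:dual}
Let $C$ be a code of length $n$.
\begin{enumerate}
\item If $\rk(C) = n-1$ and the free distance of $C$ exceeds $N$, then $C$ is $N$-generic.
\item If $C$ is $nN^n$-generic, then $C^\perp$ is $N$-generic.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), no non-zero $W \in \SSS_N$ is contained in $C$, so $\rk(C \cap W) = \rk(W) - 1$.

For (2), let $W \in \SSS_N$ have rank $w$. We claim that $W^\perp$ is $nN^n$-sparse, which is clear for $w \in \{0,n\}$. Otherwise, form a $w \times n$ matrix from the conjugates of $w$ independent words of $W$ of weight at most $N$. Its $w \times w$ minors have weight at most $N^w$. By Cramer's rule, its kernel is spanned by vectors having at most $w+1$ non-zero entries, each of which is such a minor. This proves the claim. With $k = \rk(C)$, we conclude that
\[
  \rk(C^\perp \cap W) = n - \rk(C + W^\perp) = n - \min\{n, k+n-w\} = \max\{0,w-k\},
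\]
as required.
\end{proof}

\section{Decoding thresholds} \label{sec:thresholds}

A \emph{binary memoryless symmetric channel} adds to each transmitted bit an independent copy of an error bit and gives the receiver some side information about that error; see \cite[Chapter 4]{RU}. Applied to $n$ bits at each time, it defines a noise in the sense of Section \ref{sec:codes}, and its capacity is $1 - h/n$. The channel $\mathrm{BSC}(p)$ flips each bit with probability $p$ and has no side information. Its capacity is $1 - h_2(p)$, where $h_2$ is the binary entropy function. We write $\Delta_p$ and $I_p$ when referring to this channel.

Send a uniformly chosen word of $C_{[1,T]}$, and estimate each of its $nT$ bits by its most likely value given the output. The \emph{bit error rate} of $C$ is the upper limit, as $T \to \infty$, of the expected proportion of wrong estimates. The two theorems below are proved in Section \ref{sec:prooferror}.

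\begin{theorem} \label{thm:threshold}
Let $(C_j)$ be a sequence of codes of length $n$ and let $0 < p_0 \le \tfrac12$. The following are equivalent:
\begin{enumerate}
\item the bit error rate of $C_j$ on $\mathrm{BSC}(p)$ tends to zero for all $p < p_0$,
\item $\Delta_p(C_j) \to 0$ for all $p < p_0$,
\item $\sup_{W \in \SSS_N} (\rk(C_j \cap W) - I_p(W)) \to 0$ for all $N$ and all $p < p_0$.
\end{enumerate}
\end{theorem}

In rank one, the last condition can be expressed in terms of a classical parameter.

\begin{theorem} \label{thm:rate}
Let $(C_j)$ be a sequence of codes of length $n \ge 2$ and rank one. The following are equivalent:
\begin{enumerate}
\item the dual distance of $C_j$ tends to infinity,
\item the bit error rate of $C_j$ tends to zero on every binary memoryless symmetric channel of capacity greater than $1/n$,
\item the bit error rate of $C_j$ tends to zero on every $\mathrm{BSC}(p)$ of capacity greater than $1/n$.
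\end{enumerate}
\end{theorem}

\section{Hashing bound} \label{sec:quantum}

Place $n$ qubits at each integer. Up to phases, the finitely supported Pauli operators correspond to words $(x|z) \in R^{2n}$, and two of them commute precisely when $x \cdot z' + z \cdot x' = 0$. Let $J$ interchange the two halves of a word, and write $S^\omega = (JS)^\perp$. A \emph{quantum convolutional code with parameters $(n,k)$} is a code $S \subset R^{2n}$ of rank $n-k$ such that $S \subset S^\omega$. The space $S_{[1,T]}$ defines a stabiliser code on $nT$ qubits. By Lemma \ref{lem:dimension}, it encodes $kT + O(1)$ qubits.

A \emph{Pauli channel} applies to each qubit an independent error with law $p$ on $\F^2$. It defines a noise of length $2n$ with $h = nH(p)$. The \emph{hashing bound} is $1 - H(p)$.

We measure the performance of $S$ in two ways. First, send the maximally mixed state of the stabiliser code through the channel, and let $I_c(S)$ be the limit of its coherent information divided by $T$. The largest possible value is $k$, which corresponds to no loss of quantum information. Second, estimate the error on each qubit by its most likely value given the syndrome. The \emph{qubit error rate} of $S$ is the upper limit of the expected proportion of wrong estimates.

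The first formula below, together with Theorem \ref{thm:main}, determines $I_c(S)$ up to $\eps$ for every $S$. The proof is given in Section \ref{sec:prooferror}.

\begin{theorem} \label{thm:quantum}
Every quantum convolutional code $S$ with parameters $(n,k)$ satisfies
\begin{equation} \label{eq:coherent}
  I_c(S) = k - \Delta(S^\omega) + \Delta(S).
\end{equation}
If $(S_j)$ is a generic sequence of such codes, then
\[
  \tfrac1n I_c(S_j) \to \max\bigl\{ -\tfrac kn, \min\{ \tfrac kn, 1 - H(p) \} \bigr\}
\]
uniformly over all Pauli channels. If also $k/n < 1 - H(p)$, then the qubit error rate of $S_j$ tends to zero.
\end{theorem}

Let us now write down a generic sequence. Fix $0 < k < n$, and put $r = n-k$ and $q = 4rk + r^2$. Let $y_1,\ldots,y_q$ be variables fixed by conjugation. Let $B$ and $B'$ be $r \times k$ matrices and let $\Omega$ be an $r \times r$ matrix, filled as follows, with no variable used twice. Each entry of $B$ and $B'$, and each entry of $\Omega$ above the diagonal, has the form $y_a + Dy_b$. Each diagonal entry of $\Omega$ is a single variable. The remaining entries are determined by $\Omega = \bar\Omega^{\mathsf T}$. Set
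\begin{equation} \label{eq:generator}
  \Gamma(y) = \bigl( \, I_r \quad B \;\bigm|\; \Omega + B'\bar B^{\mathsf T} \quad B' \, \bigr).
\end{equation}
Let $Q \ge 4n$ be a power of two and, for $m \ge 1$ and $1 \le j \le q$, define
\begin{equation} \label{eq:substitution}
  y_j^{(m)} = (D + D^{-1})^{\nu_j}, \qquad \nu_j = \sum_{i=0}^{m-1} Q^{qi+j-1}.
\end{equation}
Section \ref{sec:proofexplicit} is devoted to the following result.

\begin{theorem} \label{thm:explicit}
The rows of $\Gamma(y^{(m)})$ span a quantum convolutional code $S_m$ with parameters $(n,k)$, and the sequence $(S_m)$ is generic. In particular, on every Pauli channel with $k/n < 1 - H(p)$, we have $I_c(S_m) \to k$ and the qubit error rate of $S_m$ tends to zero.
\end{theorem}

Genericity also rules out any gain over the hashing bound.

\begin{corollary} \label{cor:excess}
Let $S$ have parameters $(n,k)$. If $I_c(S) > \max\{0, n(1-H(p))\} + \eps$ for some Pauli channel, then there is an $N(2n,\eps)$-sparse code $W$ such that
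\[
  \rk(S \cap W) > \max\{0, \rk(W) - n - k\}.
\]
\end{corollary}

\begin{proof}
If there is no such $W$, then $S$ is $N(2n,\eps)$-generic. Corollary \ref{cor:generic} gives $\Delta(S^\omega) \ge nH(p) - n + k$ and $\Delta(S) \le \max\{0, nH(p) - n - k\} + \eps$. By \eqref{eq:coherent}, $I_c(S) \le \max\{n(1-H(p)), -k\} + \eps$, contrary to the assumption.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proofmain}

For an $\F$-subspace $L \subset R^n$, we write $L \cdot E$ for the family of parity checks $(g \cdot E)_{g \in L}$. We start with two elementary lemmas.

\begin{lemma} \label{lem:dimension}
Let $M \subset R^n$ be a submodule of rank $\rho$. If $P \subset M$ is an $\F$-subspace with $D^{-1}P \subset P$, then $\dim(P/D^{-1}P) \le \rho$. Moreover, $\dim M_{[1,T]} = \rho T + O(1)$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_m \in P$ be independent modulo $D^{-1}P$, and suppose that $\sum_i f_ig_i = 0$ with $f_i \in R$ not all zero. After multiplying by a power of $D$, the largest exponent occurring in the $f_i$ is $0$. The constant coefficients then give a non-trivial combination of the $g_i$ in $D^{-1}P$, which is impossible. Hence $m \le \rho$.

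Applying this to the words of $M$ supported in $(-\infty,0]$ gives $\dim M_{[1,t]} - \dim M_{[1,t-1]} \le \rho$. The lower bound follows by translating $\rho$ words of $M$ which are independent over $R$.
\end{proof}

\begin{lemma} \label{lem:basic}
The limit defining $\Delta(C)$ exists, \eqref{eq:monotone} holds, and
\begin{equation} \label{eq:anyset}
  \Delta_F(C) \le |F|\Delta(C)
\end{equation}
for all finite $F \subset \Z$. For every submodule $M$, we have
\begin{equation} \label{eq:syndrome}
  \Delta(M^\perp) = h - \lim_{T \to \infty} \tfrac1T H(M_{[1,T]} \cdot E).
\end{equation}
\end{lemma}

\begin{proof}
For a finite set $F$ containing $0$, let $\gamma(F) = H(E_0 \mid E^F + C_F)$. If $F \subset F'$ and $E^{F' \setminus F}$ is known, then the cosets $E^{F'} + C_{F'}$ and $E^F + C_F$ determine each other. Since the $E_t$ are independent given $\Theta$, it follows that $\gamma(F) \le \gamma(F')$. The same observation and the chain rule give
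\[
  \Delta_F(C) = \sum_{t \in F} \gamma\bigl( (F-t) \cap [0,\infty) \bigr)
\]
for every finite $F$. Therefore the limit exists and equals $\sup_T \gamma([0,T])$, and \eqref{eq:anyset} follows.

If $C \subset C'$, then each coset of $C'_F$ is a union of $2^{\dim C'_F - \dim C_F}$ cosets of $C_F$. Together with Lemma \ref{lem:dimension}, this gives \eqref{eq:monotone}.

Finally, let $C = M^\perp$. Knowing the coset $E^{[1,T]} + C_{[1,T]}$ is the same as knowing $L \cdot E$, where $L$ is the annihilator of $C_{[1,T]}$ among the words supported in $[1,T]$. By Lemma \ref{lem:dimension}, $L$ contains $M_{[1,T]}$ with codimension $O(1)$. This proves \eqref{eq:syndrome}.
\end{proof}

For the remainder of the section, fix a code $C$ of rank $k$, a noise, and $0 < \delta < 1$. Write $M = C^\perp$. We first select parity checks of $C$ and arrange them in time so that each new check is somewhat predictable from the earlier ones.

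For a finite-dimensional subspace $L \subset M$, put
\[
  \psi(L) = H(L \cdot E) - (1-\delta)\dim L.
\]
Submodularity of entropy gives
\begin{equation} \label{eq:submodular}
  \psi(L + L') + \psi(L \cap L') \le \psi(L) + \psi(L').
\end{equation}
Let $\Lambda \subset \Z$ be a finite interval. By \eqref{eq:submodular}, the sum of two minimisers of $\psi$ among the subspaces of $M_\Lambda$ is again a minimiser. Let $L_\Lambda$ be the largest one. If $\Lambda \subset \Lambda'$, then $\psi(L_\Lambda \cap L_{\Lambda'}) \ge \psi(L_\Lambda)$, so \eqref{eq:submodular} yields $\psi(L_\Lambda + L_{\Lambda'}) \le \psi(L_{\Lambda'})$. Thus $L_\Lambda \subset L_{\Lambda'}$. By stationarity, $L_{\Lambda+1} = DL_\Lambda$. Define
\[
  P_t = \bigcup_{a \le t} L_{[a,t]} \quad\text{and}\quad A = \bigcup_{t \in \Z} P_t.
\]
Then $P_{t-1} \subset P_t = D^tP_0$, the words of $P_t$ are supported in $(-\infty,t]$, and $A$ is a submodule of $M$. Write $\rho = \rk(A)$. Lemma \ref{lem:dimension} gives $\dim(P_0/P_{-1}) \le n$, and hence
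\[
  \eta := H(P_0 \cdot E \mid P_{-1} \cdot E) \le n.
\]

\begin{lemma} \label{lem:upper}
We have $\Delta(C) \le h - \eta - (1-\delta)(n-k-\rho)$.
\end{lemma}

\begin{proof}
Since $P_0/P_{-1}$ is finite-dimensional, $L_{[1,t]} + P_{t-1} = P_t$ for all large $t$. By the chain rule,
\[
  H(L_{[1,T]} \cdot E) \ge \sum_{t=1}^T H(L_{[1,t]} \cdot E \mid P_{t-1} \cdot E) \ge \eta T - O(1).
\]
As $\psi(M_{[1,T]}) \ge \psi(L_{[1,T]})$ and $L_{[1,T]} \subset A_{[1,T]}$, Lemma \ref{lem:dimension} shows that
\begin{align*}
  H(M_{[1,T]} \cdot E) &\ge H(L_{[1,T]} \cdot E) + (1-\delta)(\dim M_{[1,T]} - \dim L_{[1,T]}) \\
  &\ge \bigl( \eta + (1-\delta)(n-k-\rho) \bigr)T - O(1).
\end{align*}
The claim follows from \eqref{eq:syndrome}.
\end{proof}

Let $\GG$ be the $\sigma$-algebra generated by $\Theta$ and $P_{-1} \cdot E$. We measure the predictability of a check $g \in P_0$ by
\[
  b(g) = \EE\bigl[ \EE[(-1)^{g \cdot E} \mid \GG]^2 \bigr].
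\]
Let $V$ be a linear complement of $P_{-1}$ in $P_0$, and put $\beta = 2^{-n}\delta^2$.

\begin{lemma} \label{lem:span}
The elements $g \in V$ with $b(g) \ge \beta$ span $V$.
\end{lemma}

\begin{proof}
Suppose that they all lie in a hyperplane $V'$ of $V$, and let $P' = V' + P_{-1}$. Choose $a$ such that $L = L_{[a,0]}$ is not contained in $P'$. Then $L + P' = P_0$, and $L \cap P'$ has codimension one in $L$. Since $\psi(L) \le \psi(L \cap P')$, we get
\begin{equation} \label{eq:deficit}
  H(P_0 \cdot E \mid P' \cdot E) \le H(L \cdot E \mid (L \cap P') \cdot E) \le 1 - \delta.
\end{equation}

Let $\pi$ be the conditional law, given $\GG$, of the random functional $g \mapsto g \cdot E$ on $V$. Write $\hat\pi(g) = \sum_{z \in V^*} \pi(z)(-1)^{z(g)}$, so that $b(g) = \EE[\hat\pi(g)^2]$. Let $\zeta \in V^*$ be the functional with kernel $V'$, and put $f(z) = \frac12(\pi(z) - \pi(z+\zeta))$. Then $\hat f$ vanishes on $V'$ and agrees with $\hat\pi$ elsewhere. Apply the inequality $1 - h_2(\frac{1+x}{2}) \le |x|$ on each pair $\{z,z+\zeta\}$, and then use the Cauchy--Schwarz inequality and Parseval's identity. This gives
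\[
  1 - H(P_0 \cdot E \mid P' \cdot E) \le \EE \sum_{z \in V^*} |f(z)| \le \biggl( \sum_{g \in V \setminus V'} b(g) \biggr)^{1/2} < (2^n\beta)^{1/2} = \delta,
\]
contradicting \eqref{eq:deficit}.
\end{proof}

Next we record the times at which the checks reveal the noise on a finite set $F$. Define
\[
  v_F(t) = H(P_t \cdot E^F \mid P_{t-1} \cdot E^F).
\]
By stationarity, $v_{F-t}(0) = v_F(t)$. Since $E^F$ and $E^{\Z \setminus F}$ are independent given $\Theta$,
\begin{equation} \label{eq:veta}
  v_F(t) = H(P_t \cdot E \mid P_{t-1} \cdot E, E^{\Z \setminus F}) \le \eta.
\end{equation}
The restrictions of the spaces $P_t$ to $F$ form an increasing chain in a space of dimension $n|F|$. They vanish for $t < \min F$ and agree with the restriction of $A$ for large $t$. Consequently,
\begin{equation} \label{eq:vsum}
  \#\{t : v_F(t) > 0\} \le n|F| \quad\text{and}\quad \sum_{t \in \Z} v_F(t) = H(A \cdot E^F).
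\end{equation}

The next lemma says that a predictable check cannot receive fresh randomness from many disjoint sets.

\begin{lemma} \label{lem:disjoint}
A family of pairwise disjoint finite sets $F$ with $v_F(0) \ge \delta$ has at most $m_0 := \lceil n^3\delta^{-2}\ln(1/\beta) \rceil$ members.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:span}, $V$ has a basis of at most $n$ elements $g$ with $b(g) \ge \beta$. If $v_F(0) \ge \delta$, then, by subadditivity, one of them satisfies
\begin{equation} \label{eq:onecheck}
  H(g \cdot E^F \mid P_{-1} \cdot E^F) \ge \delta/n.
\end{equation}
Suppose that \eqref{eq:onecheck} holds for the same $g$ and for disjoint sets $F_1,\ldots,F_m$. Let $F_0$ be the complement of their union. For $0 \le j \le m$, let $\GG_j$ be generated by $(\Theta_t)_{t \in F_j}$ and $P_{-1} \cdot E^{F_j}$, and put
\[
  x_j = \EE\bigl[ (-1)^{g \cdot E^{F_j}} \bigm| \GG_j \bigr].
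\]
Since $h_2(\frac{1+x}{2}) \le (1-x^2)^{1/2}$, Jensen's inequality and \eqref{eq:onecheck} give $\EE[x_j^2] \le 1 - \delta^2/n^2$ for $j \ge 1$.

The noises on the sets $F_j$ are independent. Hence the $x_j$ are independent, and their product is the conditional expectation of $(-1)^{g \cdot E}$ given $\bigvee_j \GG_j$. This $\sigma$-algebra contains $\GG$, and so
\[
  \beta \le b(g) \le \prod_{j=0}^m \EE[x_j^2] \le (1 - \delta^2/n^2)^m.
\]
Thus $m \le n^2\delta^{-2}\ln(1/\beta)$. Summing over the basis finishes the proof.
\end{proof}

\begin{lemma} \label{lem:set}
There is a non-empty set $F \subset \Z$, whose cardinality is bounded in terms of $n$ and $\delta$ only, such that
\[
  H(A \cdot E^F) \le (\eta + 2n\delta)|F|.
\]
\end{lemma}

\begin{proof}
We first show that for every $u \ge 0$ there is $\phi(u)$ with the following property: if $U \subset \Z$ and $|U| \le u$, then there is a non-empty set $F$ with
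\begin{equation} \label{eq:folner}
  |F| \le \phi(u) \quad\text{and}\quad |F - U| \le (1+\delta)|F|.
\end{equation}
Let $F_j$ be the set of sums of at most $j$ elements of $-U$, with repetitions allowed. Then $F_0 = \{0\}$, $F_j - U \subset F_{j+1}$, and $|F_j| \le (j+1)^u$. Choose $\ell = \ell(u,\delta)$ such that $(1+\delta)^\ell > (\ell+1)^u$. Some $j < \ell$ must satisfy $|F_{j+1}| \le (1+\delta)|F_j|$, and we may take $F = F_j$ and $\phi(u) = (\ell+1)^u$.

Define $u_0 = 0$ and $u_{i+1} = u_i + \phi(u_i)$. We now build a disjoint family as in Lemma \ref{lem:disjoint}. Suppose that $i$ sets have been chosen and that their union $U$ has at most $u_i$ elements. Take $F$ as in \eqref{eq:folner} with $u = u_i$. If there is $t \notin F - U$ with $v_F(t) \ge \delta$, then $F - t$ is disjoint from $U$ and $v_{F-t}(0) \ge \delta$. In this case, we add $F-t$ to the family and continue.

By Lemma \ref{lem:disjoint}, the process stops at some $i \le m_0$. At this stage $|F| \le u_{m_0+1}$, and $v_F(t) < \delta$ for all $t \notin F - U$. Therefore \eqref{eq:veta}, \eqref{eq:vsum}, and \eqref{eq:folner} give
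\[
  H(A \cdot E^F) \le \eta|F-U| + n|F|\delta \le (\eta + 2n\delta)|F|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any code $W$, two applications of \eqref{eq:monotone} give
\[
  \Delta(C) \ge \Delta(C \cap W) \ge \Delta(W) - \rk(W) + \rk(C \cap W) = \rk(C \cap W) - I(W).
\]
This is the first inequality.

For the second, assume that $\eps < 1$ and take $\delta = \eps/(3n)$. Let $F$ be given by Lemma \ref{lem:set}, and let $W$ be the code spanned by $(A^\perp)_F$. Each spanning word has weight at most $n|F|$. Hence $W \in \SSS_N$ for some $N$ depending only on $n$ and $\eps$.

Since $W \subset A^\perp$, we have $W_F = (A^\perp)_F$. Thus $A \cdot E^F$ and the coset $E^F + W_F$ determine each other. By \eqref{eq:anyset} and Lemma \ref{lem:set},
\[
  \Delta(W) \ge \frac{\Delta_F(W)}{|F|} = h - \frac{H(A \cdot E^F)}{|F|} \ge h - \eta - 2n\delta.
\]
Combining this with Lemma \ref{lem:upper}, we obtain
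\[
  \Delta(C) \le \Delta(W) - (n-k-\rho) + 3n\delta.
\]
Both $C$ and $W$ are contained in $A^\perp$, which has rank $n - \rho$. Hence $n - k - \rho \ge \rk(W) - \rk(C \cap W)$, and we conclude that $\Delta(C) \le \rk(C \cap W) - I(W) + \eps$.
\end{proof}

\section{Proofs of Theorems \ref{thm:threshold}, \ref{thm:rate}, and \ref{thm:quantum}} \label{sec:prooferror}

To pass from equivocation to error rates, we make the channel slightly worse. The following lemma is a form of the area argument of \cite{AKB}.

Consider a memoryless additive channel on the alphabet $\F^s$, possibly with side information. Let $c$ be the least mutual information between input and output when the input is uniform on two distinct letters. Let $X = (X_1,\ldots,X_\ell)$ be a random input with output $Y$. Write $Y^\theta$ for the result of erasing each $Y_i$ independently with probability $\theta > 0$. Note that $Y^\theta$ is again the output of an additive channel, in which the side information flags the erased positions and the error there is uniform.

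\begin{lemma} \label{lem:area}
If $c > 0$ and $\hat X_i$ is the most likely value of $X_i$ given $Y$, then
\[
  \sum_{i=1}^\ell \mathbb{P}(\hat X_i \ne X_i) \le \frac{2^{s-1}}{c\theta} H(X \mid Y^\theta).
\]
\end{lemma}

\begin{proof}
Let $Y_{\sim i}$ denote all outputs other than $Y_i$. If $Y'$ is any subcollection of $Y_{\sim i}$, then, as the channel is memoryless,
\[
  I(X;Y_i \mid Y') = I(X_i;Y_i) - I(Y';Y_i) \ge I(X_i;Y_i \mid Y_{\sim i}).
\]
The entropy $H(X \mid Y^\theta)$ is at least the information about $X$ that the erased outputs add to $Y^\theta$. Expanding this by the chain rule and averaging over the erased set gives
\[
  H(X \mid Y^\theta) \ge \theta \sum_{i=1}^\ell I(X_i;Y_i \mid Y_{\sim i}).
\]
Let $\pi$ be the law of $X_i$ given $Y_{\sim i}$, and let $a$ and $a'$ be its most likely and second most likely values. Then $\pi$ is a mixture in which the uniform law on $\{a,a'\}$ has weight $2\pi(a') \ge 2^{1-s}(1-\pi(a))$. Mutual information is non-negative and concave in the input law, so
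\[
  I(X_i;Y_i \mid Y_{\sim i}) \ge 2^{1-s}c\,\EE[1-\pi(a)] \ge 2^{1-s}c\,\mathbb{P}(\hat X_i \ne X_i). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Conditions (2) and (3) are equivalent by Theorem \ref{thm:main}. If the bit error rate of $C$ is $e$, then Fano's inequality and the concavity of $h_2$ give $\Delta_p(C) \le nh_2(e)$. Hence (1) implies (2).

Assume (2). Fix $p < p' < p_0$, and choose $\theta$ such that $(1-\theta)p + \theta/2 = p'$. Replacing each erasure in $Y^\theta$ by a fair bit produces the output of $\mathrm{BSC}(p')$. By Lemma \ref{lem:area}, the bit error rate of $C_j$ on $\mathrm{BSC}(p)$ is therefore at most $\Delta_{p'}(C_j)/(n\theta(1-h_2(p)))$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Assume (1). By Proposition \ref{prop:dual}, the sequence $(C_j^\perp)$ is generic, and hence so is $(C_j)$. Given a channel of capacity $c > 1/n$, erase its outputs with probability $\theta = 1 - 1/(nc)$. The resulting noise has $h = n-1$. Its equivocation tends to zero by Corollary \ref{cor:generic}, and (2) follows from Lemma \ref{lem:area}. Clearly (2) implies (3).

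Suppose that (1) fails. Then, along a subsequence, $C_j^\perp$ contains a non-zero word $g$ of weight at most some fixed $N$. Let $p_0 < \frac12$ satisfy $h_2(p_0) = 1 - 1/n$, and put
\[
  \kappa = 1 - h_2\bigl( \tfrac12(1 - (1-2p_0)^N) \bigr) > 0.
\]
On $\mathrm{BSC}(p)$ with $p < p_0$, we have $H(g \cdot E) \le 1 - \kappa$. The space $(Rg)_{[1,T]}$ is spanned by at most $T$ translates of $g$. Thus, by \eqref{eq:syndrome}, the code $W = (Rg)^\perp$ satisfies $\Delta_p(W) \ge nh_2(p) - 1 + \kappa$. Since $C_j \subset W$ and $\rk(W) = n-1$, \eqref{eq:monotone} gives
\[
  \Delta_p(C_j) \ge nh_2(p) - (n-1) + \kappa.
\]
This is at least $\kappa/2$ when $p$ is close to $p_0$. By Theorem \ref{thm:threshold}, (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
Write $\Lambda = [1,T]$ and $k_T = nT - \dim S_\Lambda = kT + O(1)$. The syndrome of the error is $(JS)_\Lambda \cdot E$. The following computation is standard; compare \cite{DSS}. Send one half of a maximally entangled state of the code space through the channel. The output is a mixture of the maximally mixed states on the mutually orthogonal syndrome spaces, so its entropy is $k_T + H((JS)_\Lambda \cdot E)$. The joint state of the output and the reference system is a mixture of orthogonal pure states indexed by the cosets $E^\Lambda + S_\Lambda$, so its entropy is $hT - \Delta_\Lambda(S)$. The coherent information is the difference of these entropies. Dividing by $T$ and using \eqref{eq:syndrome} gives \eqref{eq:coherent}.

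Let $(S_j)$ be generic. The map $J$ preserves weights, so Proposition \ref{prop:dual} shows that $(S_j^\omega)$ is generic too. These codes have length $2n$ and ranks $n-k$ and $n+k$, respectively. By Corollary \ref{cor:generic},
\[
  \Delta(S_j) \to \max\{0, h-n-k\} \quad\text{and}\quad \Delta(S_j^\omega) \to \max\{0,h-n+k\}
\]
uniformly over all noises. Substituting $h = nH(p)$ and using \eqref{eq:coherent} gives the stated limit.

Finally, suppose that $k/n < 1 - H(p)$. Since $H(p) < 1$, the law $p$ is not invariant under any non-zero translation of $\F^2$. Hence $c > 0$ in Lemma \ref{lem:area}, with $s=2$. Let $X$ be uniform among the words supported in $\Lambda$ whose syndrome is zero. Estimating a letter of $X$ from $X + E^\Lambda$ is equivalent to estimating the error on that qubit from the syndrome.

Erase each qubit's letter with probability $\theta = \frac12(1 - k/n - H(p))$. The new noise has entropy at most $n(H(p) + 2\theta) = n-k$ at each time. By \eqref{eq:syndrome}, $H(X \mid Y^\theta)/T$ converges to the equivocation of $S_j^\omega$ under this noise, which tends to zero as $j \to \infty$. Lemma \ref{lem:area} finishes the proof.
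\end{proof}

\section{Proof of Theorem \ref{thm:explicit}} \label{sec:proofexplicit}

For non-zero $f \in R$, let $\val(f)$ be the largest $a$ such that $(1+D)^a$ divides $f$, and put $\val(0) = \infty$. Let $\sigma(a)$ be the number of ones in the binary expansion of $a$. The following lemma is due to Massey, Costello, and Justesen \cite{MCJ}. We include its short proof.

\begin{lemma} \label{lem:mcj}
Every non-zero $f \in R$ satisfies $\wt(f) \ge 2^{\sigma(\val(f))}$.
\end{lemma}

\begin{proof}
We use induction on $a = \val(f)$, the case $a = 0$ being trivial. Write $f = f_0(D^2) + Df_1(D^2)$, so that $\wt(f) = \wt(f_0) + \wt(f_1)$. Put $a_i = \val(f_i)$. If $a_0 \ne a_1$, then $a = 2\min\{a_0,a_1\}$, and the claim follows from the induction hypothesis. If $a_0 = a_1$, then
\[
  f = (1+D)^{2a_0}\bigl( u_0(D^2) + Du_1(D^2) \bigr),
\]
where $u_0(1) = u_1(1) = 1$. The last factor vanishes at $1$ and has derivative $1$ there. Thus $a = 2a_0+1$ and $\wt(f) \ge 2 \cdot 2^{\sigma(a_0)} = 2^{\sigma(a)}$.
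\end{proof}

\begin{proposition} \label{prop:explicit}
Let $U(y)$ be an $r \times (\ell - r)$ matrix whose entries are polynomials of degree at most two in $R[y_1,\ldots,y_q]$. Suppose that the map $U \colon K^q \to K^{r \times (\ell-r)}$ is onto. Let $Q \ge 4r+2$ be a power of two, and define $y^{(m)}$ by \eqref{eq:substitution}. Then the codes spanned by the rows of $(I_r \;\; U(y^{(m)}))$ form a generic sequence.
\end{proposition}

\begin{proof}
Fix $N$, and let $W \in \SSS_N$ have rank $w$. Choose $w$ independent words of $W$ of weight at most $N$, and append them as rows to $(I_r \;\; U(y))$. It suffices to show that, for all $m$ beyond a bound independent of $W$, this matrix has rank $\min\{\ell,r+w\}$ at $y = y^{(m)}$.

Consider all $r \times \ell$ matrices over $K$. The condition that the first $r \times r$ block is invertible defines a non-empty Zariski open set. So does the condition that the rank is $\min\{\ell,r+w\}$ after the $w$ rows are appended. Since $K$ is infinite, these sets intersect. Normalising the first block and using the surjectivity of $U$, we find a minor of size $\min\{\ell,r+w\}$ which is a non-zero polynomial
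\[
  \Phi(y) = \sum_\alpha c_\alpha y^\alpha \in R[y_1,\ldots,y_q].
\]
Its degree is at most $2r$. Expanding the determinant shows that $\wt(c_\alpha) \le N_1$ for some $N_1$ depending only on $U$ and $N$.

As $\val(D + D^{-1}) = 2$, a non-zero term of $\Phi(y^{(m)})$ has valuation $a_\alpha + e_\alpha$, where $a_\alpha = \val(c_\alpha)$ and $e_\alpha = 2\sum_j \alpha_j\nu_j$. We compare these numbers in base $Q$. The digits of $e_\alpha$ are the numbers $2\alpha_1,\ldots,2\alpha_q$, repeated $m$ times. In particular, they are at most $Q-2$, and $e_\alpha$ and $e_{\alpha'}$ differ in at least $m$ places if $\alpha \ne \alpha'$.

By Lemma \ref{lem:mcj}, $a_\alpha$ has at most $\log_2 N_1$ non-zero digits. When it is added to $e_\alpha$, a carry can leave a position only if the digit of $a_\alpha$ there is non-zero. Hence $a_\alpha + e_\alpha$ differs from $e_\alpha$ in at most $2\log_2 N_1$ places. If $m > 4\log_2 N_1$, then the non-zero terms of $\Phi(y^{(m)})$ therefore have distinct valuations, and $\Phi(y^{(m)}) \ne 0$.
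\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Write \eqref{eq:generator} as $\Gamma = (X|Z)$. Then
\[
  Z\bar X^{\mathsf T} = \Omega + B'\bar B^{\mathsf T} + B'\bar B^{\mathsf T} = \Omega
  \quad\text{and}\quad
  X\bar Z^{\mathsf T} = \bar\Omega^{\mathsf T} = \Omega.
\]
The elements $y_j^{(m)}$ are fixed by conjugation, so $X\bar Z^{\mathsf T} + Z\bar X^{\mathsf T}$ vanishes also after the substitution. This says that all translates of the rows commute. Because of the block $I_r$, the rows generate $S_m$ as a module and $\rk(S_m) = r$. Thus $S_m$ is a quantum convolutional code with parameters $(n,k)$.

The linear forms $y_a + Dy_b$ and $y_a + D^{-1}y_b$ are independent over $K$. As $y$ ranges over $K^q$, the entries of $B$, $B'$, and $\Omega$ can therefore be prescribed arbitrarily. Since $\Omega$ uses its own variables, the matrix
\[
  U = \bigl( \, B \quad \Omega + B'\bar B^{\mathsf T} \quad B' \, \bigr)
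\]
takes every value in $K^{r \times (2n-r)}$. Its entries have degree at most two, and $Q \ge 4n \ge 4r+2$. By Proposition \ref{prop:explicit}, $(S_m)$ is generic. The remaining claims follow from Theorem \ref{thm:quantum}.
\end{proof}

The final example shows that sparse codes cannot be replaced by single sparse words in our criteria.

\begin{example} \label{ex:sum}
Let $C_m \subset R^3$ be spanned by $(1,y_1^{(m)},y_2^{(m)})$, where $q = 2$ and $Q = 8$ in \eqref{eq:substitution}. By Propositions \ref{prop:explicit} and \ref{prop:dual}, both $(C_m)$ and $(C_m^\perp)$ are generic. An $N$-generic code other than the whole space contains no non-zero word of weight at most $N$. Hence the codes $C_m \oplus C_m^\perp \subset R^6$ have rate $\frac12$, and their free distances and dual distances tend to infinity.

However, they meet the $1$-sparse code $W = 0 \oplus R^3$ in rank two, and $I_p(W) = 3(1-h_2(p))$. By Theorem \ref{thm:main} and Fano's inequality, their bit error rate stays bounded away from zero on every $\mathrm{BSC}(p)$ of capacity less than $\frac23$.
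\end{example}

\end{document}
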